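# CUP PRODUCTS, HYPERBOLIC 4-MANIFOLDS AND KIRBY DIAGRAMS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A closed smooth 4-manifold is usually specified by a triangulation or by a Kirby diagram. Triangulations arise from geometry and are the standard input for algorithms, while Kirby diagrams are the standard tool for calculation. Each gives a measure of the complexity of the manifold (see Auckly [1] and Martelli [16]). Passing from a diagram to a triangulation of the handlebody that it depicts has only linear cost; see Casali and Cristofori [3]. In this paper we determine the cost of passing from a triangulation to a diagram. It is quadratic, and the worst case occurs among hyperbolic manifolds.

We begin with some terminology. A *Kirby diagram* is a diagram $D$ of a link $L=L_1\cup L_2$ in $S^3$, where $L_1$ is an unlink whose components are dotted, and each component of $L_2$ is labelled by an integer. It specifies a 4-manifold with a 0-handle, a 1-handle for each component of $L_1$ and a 2-handle for each component of $L_2$ (see [7]). It is a Kirby diagram *of* the closed orientable manifold $X$ if $X$ can be obtained from this handlebody by attaching 3-handles and a 4-handle. By a theorem of Laudenbach and Poénaru [12], $D$ then determines $X$.

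Let $c(D)$ be the number of crossings of $D$, and let $c(X)$ be its minimum over all Kirby diagrams of $X$. Let $\Delta(X)$ be the least number of 4-simplices in a PL triangulation of $X$. All closed 4-manifolds below are connected. Our main result compares these two quantities.

**Theorem 1.1.** *There are constants $a,b>0$ with the following properties.*

1. *Every closed orientable smooth 4-manifold $X$ satisfies $c(X)\le 50\,\Delta(X)^2+b\,\Delta(X)$.*
2. *For every sufficiently large $n$, there is a closed orientable hyperbolic 4-manifold $X$ with $\Delta(X)\le n$ and $c(X)\ge a n^2$.*

The upper bound is a direct construction, and most of the paper concerns the lower bound. The best lower bound that we know how to extract from earlier work has order $n\log n$, and comes from counting. The Kirby diagrams with $c$ crossings give only exponentially many freely indecomposable fundamental groups. On the other hand, Burger, Gelander, Lubotzky and Mozes [2] constructed $n^{\epsilon n}$ hyperbolic 4-manifolds as covers, of degree at most $n$, of a fixed one.

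In dimension three, the corresponding problem has been solved. Costantino and Thurston [4] gave surgery diagrams of quadratic size, and Lackenby [11] proved that this is optimal, by bounding the Cheeger constant of a hyperbolic 3-manifold in terms of any surgery diagram. Gromov [8] obtained related quadratic bounds for maps from 3-manifolds to the plane. These results do not bound $c(X)$ when $X$ is closed. Read as a surgery diagram, a Kirby diagram of $X$ describes only a connected sum of copies of $S^1\times S^2$. Moreover, the 3-handles are not drawn, so a short cut through the diagram gives no evident hypersurface of small volume in $X$. We will use the fundamental group instead.

Our examples are modelled on graphs. The *width* of a finite graph $G$, also known as its cutwidth, is the least $k$ for which the vertices can be ordered so that at most $k$ edges leave each initial segment. Let $\mathrm{cr}(G)$ be the least number of crossings in a drawing of $G$ in the plane. We write $\mathrm{tw}(D)$ for the *twist number* of $D$, that is, the number of classes of crossings under the equivalence relation generated by sharing a bigon. Of course, $\mathrm{tw}(D)\le c(D)$.

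**Theorem 1.2.** *There is a constant $C$ such that the following holds. For every connected 3-valent bipartite graph $G$ with $N$ vertices, there is a closed orientable hyperbolic 4-manifold $X(G)$, tiled by $16N$ right-angled 120-cells, such that*

1. *every Kirby diagram $D$ of a closed 4-manifold with the same fundamental group as $X(G)$ satisfies*
$$\mathrm{width}(G)\le 1740\left(2+62\sqrt{\mathrm{tw}(D)}\right);$$
2. $c(X(G))\le C\,(N+\mathrm{cr}(G))$.

In particular, the lower bound survives a change of smooth structure, and connected sum with any simply connected manifold. It also allows arbitrary framings, and a dotted unlink drawn in any way.

For a closed orientable hyperbolic 4-manifold $X$, there is an elementary bound
$$c(X)\ \ge\ b_2(X)\ \ge\ \chi(X)-2\ =\ \frac{3}{4\pi^2}\mathrm{Volume}(X)-2.$$
Indeed, at most $c(D)$ components of $L_2$ take part in a crossing, so $\pi_1(X)$ has a presentation with at most $c(D)$ relators, and $X$ is aspherical. Thus, among the manifolds tiled by right-angled 120-cells, $c(X)$ lies between a linear and a quadratic function of the volume. Every exponent in this range occurs.

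**Corollary 1.3.** *For each $\gamma\in[1,2]$, there are commensurable closed orientable hyperbolic 4-manifolds $X_j$, with volumes tending to infinity, such that $c(X_j)/\mathrm{Volume}(X_j)^\gamma$ is bounded between two positive constants.*

Our method needs a large first cohomology group, and so it leaves the following open.

**Question.** Does the second part of Theorem 1.1 hold with simply connected manifolds in place of hyperbolic ones?

**Question.** Does $c(X)$ grow quadratically with the volume along the congruence covers of a closed arithmetic hyperbolic 4-manifold?

The proof of the lower bound compares three widths:

1. The max-width of a link. Using the planar separator theorem of Lipton and Tarjan [13], Lackenby [11] bounded this by a multiple of the square root of the size of any diagram.
2. The cup width of a group, which we define in Section 2. In Section 3, we show that the cup width of $\pi_1(X)$ is at most the max-width of the link in any Kirby diagram of $X$.
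3. The width of the graph $G$. In Sections 4 and 5, we bound this by a multiple of the cup width of $\pi_1(X(G))$.

The idea of obstructing small cuts by means of cup products is due to Gromov [8, 9]. Flores, Kahrobaei and Koberda [6] used cup products to detect expansion in right-angled Artin groups, and Lackenby [10] used the width of graphs to cut up presentation complexes. The additional ingredient here is a supply of totally geodesic 3-manifolds in $X(G)$ whose cohomology cannot be shared between the two sides of a cut. Almost all of them are forced to choose a side, and two that intersect cannot choose opposite sides. A cut through the diagram therefore produces a cut through $G$.

The upper bounds are proved in Section 6.

## 2. The cup width of groups

All cohomology has coefficients in $\mathbb F_2$. If $A$ and $B$ are subspaces of a cohomology ring, then $AB$ denotes the span of the products of their elements.

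Let $\Gamma$ be a finitely presented group, and let $V=H^1(\Gamma)$. A *sweep* of $V$ is a pair of chains of subspaces
$$0=A_0\subset A_1\subset\dots\subset A_m=V,\qquad V=B_0\supset B_1\supset\dots\supset B_m=0,$$
such that $A_iB_i=0$ in $H^2(\Gamma)$ for every $i$. The inclusions need not be strict. The *width* of the sweep is
$$\max_{1\le i\le m}\ \dim V/(A_{i-1}+B_i).$$
The *cup width* $\mathrm{cw}(\Gamma)$ is the least width of a sweep. For example, the fundamental group of a closed orientable surface has cup width at most 2, since we may transfer one handle at a time from $B_i$ to $A_i$.

Suppose that $Y$ is a connected complex with fundamental group $\Gamma$. A $K(\Gamma,1)$ can be built from $Y$ by adding cells of dimension at least 3. So $H^1(\Gamma)\to H^1(Y)$ is an isomorphism and $H^2(\Gamma)\to H^2(Y)$ is injective. Hence, cup width may be computed in the cohomology ring of any such $Y$.

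**Lemma 2.1.** *Let $Y$ be a connected simplicial complex with finitely presented fundamental group. Suppose that $Y$ is the union of subcomplexes $Y_1,\dots,Y_m$ such that $Y_i\cap Y_k\subset Y_j$ whenever $i<j<k$. Then*
$$\mathrm{cw}(\pi_1(Y))\le\max_i\ \dim H^1(Y_i).$$

*Proof.* Write $Y_{\le i}=Y_1\cup\dots\cup Y_i$, and define $Y_{<i}$, $Y_{\ge i}$ and $Y_{>i}$ similarly. Set
$$A_i=\ker\big(H^1(Y)\to H^1(Y_{>i})\big),\qquad B_i=\ker\big(H^1(Y)\to H^1(Y_{\le i})\big).$$
These form chains of the required kind. The product of an element of $A_i$ and an element of $B_i$ comes from $H^2(Y,Y_{>i}\cup Y_{\le i})=0$. So we have a sweep.

It suffices to show that $A_{i-1}+B_i$ contains the kernel of $H^1(Y)\to H^1(Y_i)$. A class in this kernel is represented by a cocycle $z$ that vanishes on $Y_i$. By hypothesis, each edge outside $Y_i$ lies in exactly one of $Y_{<i}$ and $Y_{>i}$. Write $z=z^-+z^+$ accordingly. Then $z^-$ equals $z$ on $Y_{\le i}$ and vanishes on $Y_{\ge i}$. Every 2-simplex lies in one of these two subcomplexes, so $z^-$ is a cocycle. Its class lies in $A_{i-1}$. In the same way, $z^+$ is a cocycle whose class lies in $B_i$. $\square$

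## 3. The width of Kirby diagrams

Place a link $L$ in $\mathbb R^3$ so that the height function on $L$ is Morse with distinct critical values, and take the largest number of points in which $L$ meets a horizontal plane. The minimum of this number over the isotopy class is the *max-width* of $L$. We need the following result, which is Theorem 1.12 of [11].

**Theorem 3.1.** (Lackenby) *A link with a diagram $D$ has max-width at most*
$$2+(24\sqrt2+16\sqrt3)\sqrt{\mathrm{tw}(D)}.$$

The coefficient here is less than 62.

**Proposition 3.2.** *Let $L$ be the link in a Kirby diagram of $X$. Then $\mathrm{cw}(\pi_1(X))$ is at most the max-width of $L$.*

*Proof.* Let $w$ be the max-width, and put $L=L_1\cup L_2$ in a polygonal position that realises it. Form $Y$ from $\mathbb R^3-L_1$ by attaching a cone on each component $K$ of $L_2$, with apex $p_K$.

The union of the 0-handle and the 1-handles has fundamental group $\pi_1(\mathbb R^3-L_1)$. The 2-handles kill the components of $L_2$, and the remaining handles have no effect on the fundamental group. Hence $\pi_1(Y)\cong\pi_1(X)$.

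Divide $\mathbb R^3$ by horizontal planes into closed layers $S_1,\dots,S_m$, in order of height, so that each contains exactly one local extremum of $L$, in its interior. The first and last layers are half-spaces. Then $L\cap S_i$ consists of at most $w$ arcs.

Let $Y_i$ be the union of $S_i-L_1$ and the cones from $p_K$ on $K\cap S_i$, where $K$ runs over the components of $L_2$ that meet $S_i$. We triangulate $Y$ so that these are subcomplexes. If $k\ge i+2$, then $Y_i\cap Y_k$ consists of the points $p_K$ for which $K$ meets both $S_i$ and $S_k$. Such a component meets every layer in between. So Lemma 2.1 applies.

Now $H_1(S_i-L_1)$ is generated by one meridian for each arc of $L_1\cap S_i$. Attaching a cone on $r$ disjoint arcs to a connected space increases the dimension of its first homology by $r-1$. Therefore $\dim H^1(Y_i)$ is at most the number of arcs of $L\cap S_i$, which is at most $w$. $\square$

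**Corollary 3.3.** *If $D$ is a Kirby diagram of $X$, then $\mathrm{cw}(\pi_1(X))\le 2+62\sqrt{\mathrm{tw}(D)}$.*

## 4. The cohomology of small covers

Let $Q$ be a compact right-angled polytope in $\mathbb H^d$. It is simple. It is also *flag*: facets that intersect pairwise have a common point. Suppose that each facet $F$ is assigned a vector $\lambda(F)\in\mathbb F_2^d$, so that the vectors at each vertex form a basis. The associated *small cover* is the quotient $M$ of $\mathbb F_2^d\times Q$ by the identifications
$$(g,x)\sim(g+\lambda(F),x)\qquad\text{for }x\in F.$$
It is a closed connected hyperbolic $d$-manifold. The preimage $M_E$ of any face $E$ of $Q$ is a small cover of $E$. The following is Theorem 4.14 of [5].

**Theorem 4.1.** (Davis–Januszkiewicz) *The ring $H^*(M)$ is generated by the classes $x_F\in H^1(M)$ that are Poincaré dual to the hypersurfaces $M_F$, where $F$ is a facet. Its ideal of relations is generated by linear forms, together with the monomials $x_{F_1}\cdots x_{F_r}$ for which $F_1\cap\dots\cap F_r=\emptyset$.*

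Since $Q$ is flag, only the monomials with $r=2$ are needed. So $H^*(M)$ is the quotient of the symmetric algebra on $H^1(M)$ by an ideal generated in degree two. This has the following consequence, on which our lower bound rests.

**Lemma 4.2.** *Let $M$ be a small cover of a compact right-angled polyhedron in $\mathbb H^3$. If $H^1(M)=A+B$ and $AB=0$, then $A=0$ or $B=0$.*

*Proof.* Write $R_i=H^i(M)$. Then $R_2=R_1R_1$, the space $R_3$ is one-dimensional, and the pairing $R_1\times R_2\to R_3$ is non-degenerate.

An element of $A\cap B$ annihilates $R_1$, hence $R_2$, and so it is zero. Thus $R_1=A\oplus B$. Likewise, an element of $AA\cap BB$ annihilates $R_1$, and so it is zero. It follows that the kernel of
$$\mathrm{Sym}^2(R_1)=\mathrm{Sym}^2(A)\oplus(A\otimes B)\oplus\mathrm{Sym}^2(B)\longrightarrow R_2$$
has the form $K_A\oplus(A\otimes B)\oplus K_B$, with $K_A\subset\mathrm{Sym}^2(A)$ and $K_B\subset\mathrm{Sym}^2(B)$.

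Let $p\colon R_1\to R_1$ be the projection onto $A$ with kernel $B$. Its symmetric square maps the above kernel into itself. This kernel generates all the relations, and so $p$ extends to a ring endomorphism of $H^*(M)$. The extension is the identity on $AAA$ and is zero on $BBB$.

If $A\ne0$, then $AAA=AR_2=R_3$ by duality. If $B\ne0$, then $BBB=R_3$. These cannot both hold. $\square$

**Lemma 4.3.** *Let $M$ be as in Lemma 4.2, and let $E$ be a 2-dimensional face of the polyhedron. Then $H^1(M)\to H^1(M_E)$ is non-zero.*

*Proof.* Choose a vertex of $E$, and let $E'$ and $E''$ be the other two faces that contain it. The surfaces $M_E$, $M_{E'}$ and $M_{E''}$ meet transversely in the preimage of this vertex, which is a single point. So $x_{E'}x_{E''}$ evaluates non-trivially on $M_E$. $\square$

## 5. The cup width of hyperbolic 4-manifolds

We now construct $X(G)$. Let $P\subset\mathbb H^4$ be the right-angled 120-cell. Ma and Zheng [14] showed that $P$ has orientable small covers. Fix the function $\lambda$ of one of them. Orientability means that there is a linear map $\varepsilon\colon\mathbb F_2^4\to\mathbb F_2$ with $\varepsilon(\lambda(F))=1$ for every facet $F$.

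The directions from the centre of $P$ to the centres of its facets can be identified with the binary icosahedral group in $S^3$. Two facets intersect exactly when their directions make an angle of $36^\circ$. Let $F_1,F_2,F_3$ be the facets that correspond to a subgroup of order three. Call these *special*, and call the other facets *ordinary*. The special directions make angles of $120^\circ>3\cdot36^\circ$ with each other. Hence:

$(*)$ If $F$ and $F'$ are facets that are equal or intersect, and $F$ meets $F_i$ and $F'$ meets $F_j$, then $i=j$.

Let $G$ be a connected 3-valent bipartite graph with vertex set $\mathcal V$, where $|\mathcal V|=N$. By König's theorem, we may colour its edges with $1,2,3$ so that each colour appears once at each vertex. Write $v^i$ for the neighbour of $v$ along the edge of colour $i$. Define $X(G)$ to be the quotient of $\mathcal V\times\mathbb F_2^4\times P$ by the identifications
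$$\begin{aligned}(v,g,x)&\sim(v,g+\lambda(F),x)&&\text{for $x$ in an ordinary facet $F$,}\\ (v,g,x)&\sim(v^i,g,x)&&\text{for $x\in F_i$.}\end{aligned}$$

Each facet of $P$ thus acts as an involution on $\mathcal V\times\mathbb F_2^4$. At most one of the four facets at a vertex of $P$ is special. So the four involutions commute, and they generate a free action of $(\mathbb Z/2)^4$. Hence $X(G)$ is a closed hyperbolic manifold, and it covers the reflection orbifold $P$ with degree $16N$. It is connected, because $G$ is connected and the vectors of the ordinary facets span $\mathbb F_2^4$. It is orientable, because each involution changes exactly one of $\varepsilon(g)$ and the side of the bipartition that contains $v$.

Let $O$ be the quotient of $X(G)$ by $\mathbb F_2^4$. It consists of the copies $\{v\}\times P$, glued along their special facets. We divide its boundary into *panels*, as follows. If an ordinary facet $F$ meets no special facet, then each dodecahedron $\{v\}\times F$ is a panel. Otherwise, $F$ meets a unique $F_i$, and the image of each $\{v,v^i\}\times F$ is a panel. This is the double of a dodecahedron along a face, which is a right-angled polyhedron with 17 faces.

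Let $\Lambda$ be the graph whose vertices are the panels, with two joined when they intersect. For $v\in\mathcal V$, let $\Lambda_v$ be the set of panels that contain an ordinary facet of $\{v\}\times P$.

**Lemma 5.1.**

1. *Two distinct panels that intersect do so in a single 2-dimensional face, and every such face of a panel arises in this way. In particular, $\Lambda$ has valence at most 17.*
2. *Each $\Lambda_v$ spans a connected subgraph of $\Lambda$. Each panel lies in at most two of the sets $\Lambda_v$. If $u$ and $v$ are adjacent in $G$, then $\Lambda_u\cap\Lambda_v\ne\emptyset$.*

*Proof.* Let two panels be the images of $S\times F$ and $S'\times F'$, where $S,S'\subset\mathcal V$. Both sets are saturated under the identifications that define $O$. So the intersection of the panels is the image of $(S\cap S')\times(F\cap F')$. If this is non-empty and the panels are distinct, then $F\cap F'$ is a pentagon.

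Suppose that $|S|=|S'|=2$. By $(*)$, $F$ and $F'$ meet the same $F_i$, and so $S=S'$. Since $P$ is flag, $F\cap F'\cap F_i$ is an edge. The two pentagons are joined along this edge and form a single face. Otherwise, $|S\cap S'|=1$ and the pentagon misses the special facets, so it is itself a face of each panel. Every face of a panel contains a pentagon common to two ordinary facets. This proves (1).

The adjacency graph of the ordinary facets of $P$ is connected, since a path through $F_i$ can be diverted through the twelve ordinary facets surrounding $F_i$. This gives the first statement of (2). The other two follow from the definition of the panels. $\square$

Let $V=H^1(X(G))$. The preimage $M_Q$ in $X(G)$ of a panel $Q$ is a closed, embedded, totally geodesic 3-manifold. If $Q$ is made from copies of $F$, then $M_Q$ is a small cover of $Q$, with vectors in $\mathbb F_2^4/\langle\lambda(F)\rangle$. Let $r_Q\colon V\to H^1(M_Q)$ be the restriction map.

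**Lemma 5.2.** *If the panels $Q_1,\dots,Q_s$ have pairwise distance at least 3 in $\Lambda$, then the restriction map $V\to\bigoplus_jH^1(M_{Q_j})$ is surjective.*

*Proof.* Let $E$ be a 2-dimensional face of $Q_j$, and write $E=Q_j\cap Q'$ for a panel $Q'$. The hypersurfaces $M_{Q'}$ and $M_{Q_j}$ meet transversely in $M_E$. So the Poincaré dual of $M_{Q'}$ restricts to $x_E$ on $M_{Q_j}$. For $l\ne j$, the panel $Q'$ is disjoint from $Q_l$, and so this class restricts to zero on $M_{Q_l}$. By Theorem 4.1, the classes $x_E$ span $H^1(M_{Q_j})$. $\square$

For a subspace $A$ of $V$, let $\Lambda(A)$ be the set of panels $Q$ for which $r_Q(A)=H^1(M_Q)$.

**Lemma 5.3.** *Let $A$ and $B$ be subspaces of $V$ with $AB=0$.*

1. *The sets $\Lambda(A)$ and $\Lambda(B)$ are disjoint, and no edge of $\Lambda$ joins them.*
2. *At most $290\dim V/(A+B)$ panels lie outside $\Lambda(A)\cup\Lambda(B)$.*

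*Proof.* Let $Q\in\Lambda(A)$. Since $H^1(M_Q)\ne0$, Lemma 4.2 gives $r_Q(B)=0$. In particular, $Q\notin\Lambda(B)$. Now let $Q'$ meet $Q$ in a face $E$. Then $B$ restricts to zero on $M_E$. By Lemma 4.3, $H^1(M_{Q'})$ does not. So $Q'\notin\Lambda(B)$. This proves (1).

Let $T$ be the set of panels outside $\Lambda(A)\cup\Lambda(B)$. By Lemma 4.2, $r_Q(A+B)$ is a proper subspace of $H^1(M_Q)$ for every $Q\in T$. Choose a maximal subset $\{Q_1,\dots,Q_s\}$ of $T$ with pairwise distances at least 3. Lemma 5.2 provides a surjection
$$V/(A+B)\longrightarrow\bigoplus_{j=1}^s H^1(M_{Q_j})/r_{Q_j}(A+B).$$
Each summand is non-zero, and so $s\le\dim V/(A+B)$. By maximality, the balls of radius 2 about the $Q_j$ cover $T$. Each ball has at most $1+17+17\cdot16=290$ vertices. This proves (2). $\square$

**Proposition 5.4.** $\mathrm{width}(G)\le1740\ \mathrm{cw}(\pi_1(X(G)))$.

*Proof.* Take a sweep $(A_i,B_i)_{0\le i\le m}$ of $V$, with width $k$. Let
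$$U_i=\{v\in\mathcal V:\Lambda_v\subset\Lambda(A_i)\}.$$
These sets increase with $i$. We have $U_0=\emptyset$, and $U_m=\mathcal V$ by Lemma 5.2. Order $\mathcal V$ so that each $U_i$ is an initial segment.

Let $U$ be any initial segment, and choose $i$ with $U_{i-1}\subset U\subset U_i$. Let $T$ be the set of panels outside $\Lambda(A_{i-1})\cup\Lambda(B_i)$. Since $A_{i-1}B_i\subset A_iB_i=0$, Lemma 5.3 gives $|T|\le290k$.

Consider an edge from $u\in U$ to $v\notin U$. We claim that $\Lambda_v$ meets $T$. If not, then, being connected, $\Lambda_v$ lies within $\Lambda(A_{i-1})$ or within $\Lambda(B_i)$, by Lemma 5.3(1). The first case is impossible because $v\notin U_{i-1}$. In the second case, a panel of $\Lambda_u\cap\Lambda_v$ lies in both $\Lambda(A_i)$ and $\Lambda(B_i)$, since $u\in U_i$. This contradicts Lemma 5.3(1), and the claim follows.

Each panel lies in at most two of the sets $\Lambda_v$. So there are at most $580k$ possibilities for $v$, and at most $1740k$ edges leave $U$. $\square$

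Proposition 5.4 and Corollary 3.3 together prove the first part of Theorem 1.2.

## 6. From triangulations to Kirby diagrams

The *dual graph* of a triangulated closed 4-manifold has a vertex for each 4-simplex and an edge for each 3-simplex. We now turn a drawing of this graph into a Kirby diagram, by standard handle theory.

**Proposition 6.1.** *There is a constant $b$ with the following property. If a closed orientable 4-manifold $X$ has a PL triangulation with $n$ simplices of dimension 4 and with dual graph $\Theta$, then*
$$c(X)\le16\,\mathrm{cr}(\Theta)+bn.$$

*Proof.* We work in the PL category, which is equivalent to the smooth one in this dimension. Use the dual handle decomposition, which has an $i$-handle for each $(4-i)$-simplex. All but one of its 4-handles can be cancelled against 3-handles. So it suffices to draw the union $W$ of the 0-handles and 1-handles, together with the link $J\subset\partial W$ along which the 2-handles are attached. The framings are recorded by labels and require no crossings.

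Every 0-handle is a copy of one model. The boundary of the model contains five attaching balls for 1-handles, and ten arcs of $J$, one joining each pair of balls. Four parallel arcs of $J$ run along each 1-handle. A 1-handle joins two copies of the model in one of finitely many ways.

We first arrange that $W=H\times I$ and $J\subset H\times\{1\}$, where $I=[0,1]$ and $H$ is a 3-dimensional thickening of $\Theta$.

In the boundary of the model, join the five attaching balls by a star that misses the ten arcs. Remove the balls and a thin neighbourhood of the star, and let $\Omega$ be the closure of what remains. This is a 3-ball that contains the ten arcs. It meets each attaching ball in a disc containing four of their endpoints. By uniqueness of regular neighbourhoods, we may identify the model with $\Omega\times I$ so that $\Omega$ becomes $\Omega\times\{1\}$, and the attaching balls become the products of these five discs with $I$.

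A 1-handle now determines a homeomorphism $\delta\times I\to\delta'\times I$, where $\delta$ and $\delta'$ are two such discs. PL homeomorphisms between 3-balls are determined up to isotopy by their effect on orientation. So this one is isotopic to $\phi\times\mathrm{id}$, for some $\phi\colon\delta\to\delta'$ that matches the two sets of four endpoints. Use the isotopy to reparametrise the handle. The four arcs of $J$ then form a braid in $\partial(\delta\times I)\times[0,1]$, with endpoints in the disc $\delta\times\{1\}$ at each end. The braid group of the disc surjects onto that of the sphere, so we may isotope the braid into $(\delta\times\{1\})\times[0,1]$.

This gives the required product structure. The handlebody $H$ is orientable, because $W$ is. It has a ball for each vertex of $\Theta$ and a tube for each edge. By making the above choices once for each way of joining two models, we ensure that $J$ meets these pieces in tangles from a fixed finite list.

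Next, take a drawing of $\Theta$ with $\mathrm{cr}(\Theta)$ crossings, and embed $H$ in $S^3$ so that it follows the drawing. At a vertex, there are only finitely many possibilities for the cyclic order of the edges and the orientation of $\Omega$. We use a fixed embedding of $\Omega$ for each possibility. Along an edge, we embed the tube so that the four arcs are parallel to the edge, apart from a braid from a fixed finite list at one end. At a crossing of the drawing, one tube passes over the other. The resulting diagram of $J$ has 16 crossings for each crossing of the drawing, and a bounded number for each vertex and edge.

Finally, choose a spanning tree of $\Theta$. Remove a short segment from the tube of each edge outside the tree, leaving a 3-ball $H_0$. Then $H_0\times I$ is a 4-ball, and $W$ is obtained from it by attaching one 1-handle for each removed segment. Our embedding of the ball $H_0\times\{1\}$ extends to an identification of $\partial(H_0\times I)$ with $S^3$. We can choose it so that the two feet of each 1-handle are small balls facing each other across the corresponding gap, identified by reflection. In dotted circle notation [7, Section 5.4], the four strands run straight across the gap, and a small dotted circle surrounds them. This adds eight crossings for each edge outside the tree. Since $\Theta$ has $n$ vertices and $5n/2$ edges, the bound follows. $\square$

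*Proof of Theorem 1.2.* Only the second part remains. Barycentric subdivision of the tiling triangulates $X(G)$ with $16\cdot14400\,N$ simplices of dimension 4. Let $\Theta$ be the dual graph. Each vertex of $G$ corresponds to a fixed number of vertices of $\Theta$, and adjacent vertices of $\Theta$ lie over equal or adjacent vertices of $G$.

Given a drawing of $G$, place the vertices of $\Theta$ near the corresponding vertices of $G$, and run its edges in bundles along the edges of $G$. This creates a bounded number of crossings for each vertex and each crossing of the drawing. So $\mathrm{cr}(\Theta)$ is at most a constant multiple of $N+\mathrm{cr}(G)$, and Proposition 6.1 applies. $\square$

*Proof of Theorem 1.1.* A generic straight-line drawing of a graph with $5n/2$ edges has at most $25n^2/8$ crossings. So Proposition 6.1 gives the first part.

For the second part, we use the theorem of Marcus, Spielman and Srivastava [15]. By taking successive double covers of $K_{3,3}$, it provides, for each $j\ge0$, a connected 3-valent bipartite graph $G_j$ with $N_j=6\cdot2^j$ vertices, whose second largest adjacency eigenvalue is at most $2\sqrt2$. Hence at least $(3-2\sqrt2)N_j/4$ edges leave any set of $N_j/2$ vertices, and so
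$$\mathrm{width}(G_j)\ge N_j/24.$$
By Theorem 1.2,
$$2+62\sqrt{c(X(G_j))}\ \ge\ N_j/41760,$$
whereas $\Delta(X(G_j))\le230400\,N_j$. Given a large $n$, take the largest $j$ with $230400\,N_j\le n$. Then $N_j>n/460800$, and $X(G_j)$ is the required manifold. $\square$

*Proof of Corollary 1.3.* Let $G_j$ be as above. Let $\Pi_j$ be the product of an edge and an even cycle, chosen so that its number of vertices is within 4 of $N_j^{2/\gamma}$. This graph is 3-valent, bipartite and planar.

Delete one edge from $G_j$ and one from $\Pi_j$, and join the two graphs by two new edges between the four endpoints, respecting the bipartitions. A 3-valent bipartite graph has no separating edge, and so the resulting graph $G_j'$ is connected. It contains $G_j$ with one edge removed, and therefore
$$\mathrm{width}(G_j')\ge N_j/24-1.$$
We can draw $G_j'$ by inserting the planar part in a small disc on the deleted edge of $G_j$. Hence
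$$\mathrm{cr}(G_j')\le\mathrm{cr}(G_j)\le 9N_j^2/8.$$

Since $1\le 2/\gamma\le2$, the number of vertices of $G_j'$ is comparable to $N_j^{2/\gamma}$, which is at most $N_j^2$. Set $X_j=X(G_j')$. Its volume is comparable to $N_j^{2/\gamma}$, and the two parts of Theorem 1.2 show that $c(X_j)$ is comparable to $N_j^2$. These manifolds are commensurable, because they all cover the reflection orbifold $P$. $\square$
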